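\documentclass{article}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\aut}{\mathcal{A}}
\newcommand{\autB}{\mathcal{B}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cost}{\mathbf{c}}
\newcommand{\IASC}{\mathsf{IASC}}
\newcommand{\SASC}{\mathsf{SASC}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\tot}{\mathsf{sum}}
\newcommand{\nt}[1]{\langle #1\rangle}
\newcommand{\Paragraph}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\problem}[2]{\smallskip\noindent$\blacktriangleright$ \textbf{#1}: #2}

\title{Average Stack Cost via a Single Boundedness Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michaliszyn and Otop proved that one can decide in polynomial time whether a
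B\"uchi pushdown automaton has an accepting run whose long-run average stack
cost meets a given threshold. We give a short and elementary proof. One argument
covers the lower and the upper limit of the averages, and both strict and
non-strict thresholds. In each case the question is whether the weights of the
words of one context-free grammar are bounded from below. The proof also allows
the threshold to be written in binary.
\end{abstract}

\section{Introduction}

The stack of a pushdown system often stands for a resource. A server, for
instance, may keep its pending requests there, and its average workload is then
the average height of the stack. To capture such quantities, Michaliszyn and
Otop~\cite{MO17} put a price on each stack symbol and asked how small the
long-run average cost of the stack can be on a run that satisfies a B\"uchi
condition. Their main theorem states that this \emph{average stack cost problem}
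is solvable in polynomial time when the numbers are given in unary.

Their proof has two parts. The first bounds the stack cost by contracting an
infinite run, possibly infinitely many times, while preserving both acceptance
and the bound on the limit of the averages. The second solves three average
letter cost problems: for finite words, for the upper limit and for the lower
limit. Each of the three has a strict and a non-strict case.

We pass to finite words \emph{before} bounding the cost. Then no acceptance
condition and no limit is left to preserve, and the bound follows by replacing a
subtree of a finite derivation tree with a smaller one. The three letter cost
problems are not needed at all.

\Paragraph{Contributions}
We reprove the theorem of~\cite{MO17} in full. The simplification comes from the
following points.
\begin{itemize}
\item The optimal average is the supremum of those $\mu$ for which
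$\sum_i(x_i-\mu)$ is bounded from below over a set $W$ of finite words $x$. For
the upper limit, $W$ lists the costs along accepting loops. For the lower limit,
it lists their prefixes. The algorithms differ in nothing else.
\item A single cut-and-paste step turns $W$ into the language of a grammar of
polynomial size.
\item One boundedness test on this grammar, slightly below or slightly above the
threshold, decides the strict or the non-strict problem.
\end{itemize}
The only fact used without proof is that useless non-terminals can be removed
from a grammar in polynomial time~\cite{HU79}.

\Paragraph{Overview}
Section~\ref{s:prelim} fixes the notation and states the theorem.
Sections~\ref{s:words}, \ref{s:grammar} and~\ref{s:test} treat the three points
above in turn. Section~\ref{s:extras} records two by-products, on which the main
proof does not depend.

\Paragraph{Related work}
The closest work is~\cite{MO17}. We take from it the idea of capping the cost by
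deleting stretches that are more expensive than the threshold, the subtraction of
the threshold from every letter, and the use of rapidly growing repetitions to
reach a limit. The observation that the lower limit may be approached only in the
middle of loops is also made there. Splitting an accepting run into loops is
classical~\cite{CG77,BEM97}. Chatterjee and Velner~\cite{ChV12} solved
mean-payoff pushdown systems with weights on transitions and no B\"uchi
condition. Our low positions are essentially their local minima, and they too
handle non-strict thresholds by a small perturbation. The grammar of
Section~\ref{s:grammar} is the textbook triple construction~\cite{HU79} with one
extra index. Lemma~\ref{l:test} is the Bellman--Ford test for grammars, known
from~\cite{KSSK09} and used in~\cite{MO17}; we include its short proof.

\section{Preliminaries}\label{s:prelim}

\Paragraph{Automata}
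A \emph{B\"uchi pushdown automaton} $\aut$ has a finite set $Q$ of states,
initial states $Q_0\subseteq Q$, accepting states $Q_F\subseteq Q$, a finite
stack alphabet $\Gamma\ni\bot$, and finitely many \emph{rules}
$(p,\gamma)\to(q,w)$ with $p,q\in Q$, $\gamma\in\Gamma$ and $w\in\Gamma^*$. Such
a rule \emph{pushes} $w$, and it allows a step from the configuration
$(p,u\gamma)$ to $(q,uw)$ for every $u\in\Gamma^*$. A \emph{computation} is a
sequence of configurations linked by steps. A \emph{run} is an infinite
computation that starts in $Q_0\times\{\bot\}$. It is \emph{accepting} if it
visits $Q_F$ infinitely often. The size of $\aut$ is the length of its
description.

In~\cite{MO17} every transition also reads an input letter. These letters affect
neither acceptance nor cost, so we drop them. The convention that $\bot$ stays at
the bottom of the stack is a special case of our definition.

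\Paragraph{Costs and weights}
A \emph{stack pricing} is a map $\cost\colon\Gamma\to\N$ with $\cost(\bot)=0$.
The cost $\cost(u)$ of a stack $u$ is the total price of its symbols. The
\emph{cost word} of a computation has one letter for each step, namely the cost
of the stack just before that step. For a finite word $x$ over $\N$ and a real
$\mu$, let $\tot(x)$ be the sum of the letters of $x$, and let
\[
  \wt_\mu(x)=\tot(x)-\mu|x| .
\]
This \emph{weight} is additive under concatenation. The \emph{average} of a
non-empty word $x$ is $\tot(x)/|x|=\mu+\wt_\mu(x)/|x|$.

\subsection{Basic problems}

For a run $\pi$, take the averages of the prefixes of its cost word. Their lower
limit is $\IASC(\pi)$ and their upper limit is $\SASC(\pi)$. Each choice of
$\val\in\{\IASC,\SASC\}$ and ${\bowtie}\in\{<,\le\}$ gives a decision problem.

\problem{The average stack cost problem}{the input is $\aut$, $\cost$ and a
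rational $\lambda$. Does some accepting run $\pi$ satisfy
$\val(\pi)\bowtie\lambda$?}

\begin{theorem}[Michaliszyn and Otop]\label{t:main}
If $\cost$ and $\lambda$ are given in unary, all four variants of the average
stack cost problem can be decided in polynomial time.
\end{theorem}

From now on we fix $\aut$, $\cost$ and $\val$.

\section{From Infinite Runs to Finite Words}\label{s:words}

An \emph{anchor} is a triple $a=(p,\gamma,h)$ such that $\aut$ can reach, from
$Q_0\times\{\bot\}$, a configuration $(p,u\gamma)$ with $\cost(u)=h$. A
\emph{loop} at $a$ is a computation from $(p,\gamma)$ to some $(p,v\gamma)$ with
$\cost(v)=0$, in which at least one step starts in $Q_F$. Adding $h$ to every
letter of its cost word gives a \emph{loop word}. Let $U_a$ be the set of loop
words at $a$. They are non-empty, and all their letters are at least $h$.

A loop can be executed on top of any stack, and it restores the state, the top
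symbol and the cost. Hence $U_a$ is closed under concatenation, and
\begin{itemize}
\item[$(*)$] for every anchor $a$ there is a finite word $y$ such that, for all
$x_1,x_2,\ldots\in U_a$, the word $yx_1x_2\cdots$ is the cost word of an
accepting run.
\end{itemize}

Define
\[
W=\begin{cases}
 \text{the set of all loop words} & \text{if } \val=\SASC,\\
 \text{the set of all prefixes of loop words} & \text{if } \val=\IASC.
\end{cases}
\]
Call a real $\mu$ \emph{safe} if $\wt_\mu$ is bounded from below on $W$, and let
$\theta\in[0,\infty]$ be the supremum of the safe numbers. Since $\wt_\mu$ does
not increase with $\mu$, all numbers below $\theta$ are safe and all numbers
above $\theta$ are unsafe.

\begin{example}
Suppose that the loop words are the non-empty concatenations of words $0^n2^n$,
as in an example of~\cite{MO17}. For $\SASC$ we get $\theta=1$, because
$\wt_\mu(0^n2^n)=2n(1-\mu)$. For $\IASC$ the set $W$ also contains the words
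$0^n$, and $\theta=0$.
\end{example}

The goal of this section is to show that $\theta$ is the optimal average.

\begin{theorem}\label{t:theta}
Every accepting run $\pi$ has $\val(\pi)\ge\theta$. If $\theta<\infty$, then some
accepting run $\pi$ has $\val(\pi)=\theta$.
\end{theorem}

We first prove a converse to $(*)$.

\begin{lemma}\label{l:loops}
If $\pi$ is accepting and $\IASC(\pi)<\infty$, then its cost word has the form
$yx_1x_2\cdots$, where all $x_n$ belong to $U_a$ for a single anchor $a$.
\end{lemma}

\begin{proof}
Call a position of $\pi$ \emph{low} if no later position has a shorter stack.
Every suffix of $\pi$ has a shortest stack, so there are infinitely many low
positions. Let $(p_i,u_i\gamma_i)$ be the configuration at a low position $i$.
From then on the run never touches $u_i$. Thus $\cost(u_i)\le\IASC(\pi)$, and
$u_i$ is a prefix of $u_j$ for every low $j>i$.

The triples $(p_i,\gamma_i,\cost(u_i))$ therefore range over a finite set. Choose
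low positions $i_1<i_2<\cdots$ that have the same triple $a$, and that are so far
apart that $Q_F$ is visited in every interval $[i_n,i_{n+1})$. After removing
$u_{i_n}$ from the bottom of each stack, the part of $\pi$ from $i_n$ to
$i_{n+1}$ is a loop at $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:theta}]
\textbf{The lower bound.}
We may assume that $\val(\pi)<\infty$, and write the cost word of $\pi$ as
$yx_1x_2\cdots$ by Lemma~\ref{l:loops}. Let $\mu$ be safe, say $\wt_\mu\ge-K$ on
$W$. Each $x_1\cdots x_n$ is a loop word. Hence the inequality
$\wt_\mu(z)\ge\wt_\mu(y)-K$ holds for infinitely many prefixes $z$ of the cost
word if $\val=\SASC$, and for all but finitely many if $\val=\IASC$. Dividing by
$|z|$ gives $\val(\pi)\ge\mu$. Thus $\val(\pi)\ge\theta$.

\Paragraph{An optimal run}
Let $\theta<\infty$. For each $n\ge1$ the number $\theta+1/n$ is unsafe, so there
is $x_n\in W$ with
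\begin{equation}\label{e:xn}
  \wt_{\theta+1/n}(x_n)<-n .
\end{equation}
Some letter of $x_n$ is smaller than $\theta+1$, so $x_n$ comes from an anchor
with $h<\theta+1$. There are finitely many such anchors, and a word that
satisfies \eqref{e:xn} for $n$ also satisfies it for all smaller indices. We may
thus assume that all $x_n$ come from one anchor $a$. Take $y$ from $(*)$. It
remains to append words of $U_a$ to $y$ so that the resulting run has
$\val\le\theta$.

For $\IASC$ we proceed in stages. Let $z$ be the word built so far. Choose
$n\ge\tot(z)$ larger than all indices used before, and append a word of $U_a$
that begins with $x_n$. Then $\wt_{\theta+1/n}(zx_n)<\tot(z)-n\le0$, so the
prefix $zx_n$ has average below $\theta+1/n$. Hence the lower limit is at most
$\theta$.

For $\SASC$ we take $y\,x_1^{k_1}x_2^{k_2}\cdots$ with
$k_n=n\cdot\tot(x_{n+1})+1$. Fix $\mu>\theta$. By \eqref{e:xn},
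$\wt_\mu(x_n)<0$ for all but finitely many $n$. So some constant $K$ bounds
$\wt_\mu$ from above on all prefixes that end with a complete copy of some $x_n$.
A prefix $z$ that ends in the block $x_{n+1}^{k_{n+1}}$, where $n\ge1$, then has
$\wt_\mu(z)\le K+\tot(x_{n+1})$ and $|z|\ge k_n$. Its average is at most
$\mu+K/|z|+1/n$. Hence the upper limit is at most $\mu$, for every $\mu>\theta$.
\end{proof}

\section{From Finite Words to a Finite Grammar}\label{s:grammar}

The letters of $W$ may be arbitrarily large. We now show that small letters
suffice to decide safety.

\begin{theorem}\label{t:grammar}
Given $\aut$, and given $\cost$ and $\Lambda\in\N$ in unary, one can construct in
polynomial time a context-free grammar $G$ over a finite subset of $\N$ such that
a real $\mu\le\Lambda$ is safe if and only if $\wt_\mu$ is bounded from below on
$\lang(G)$. Its productions have the form $X\to\epsilon$ or $X\to xYZ$, where $x$
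is a letter or is empty.
\end{theorem}

\subsection{An infinite grammar}

The following pushdown automaton $\autB$ guesses an anchor and a loop at it. It
has two distinguished states $s$ and $f$.
\begin{enumerate}
\item From $s$ it moves to an initial state of $\aut$ and simulates $\aut$ for
any number of steps. It then memorises the current state $p$ and top symbol
$\gamma$, and inserts a fresh symbol $\#$ of price $0$ directly below $\gamma$.
\item It continues the simulation, blocking if $\#$ comes to the top. It may end
this phase when the simulated state is $p$, the top symbol is $\gamma$, and some
step of the phase has started in $Q_F$.
\item It pops $\gamma$, and then pops symbols of price $0$ until $\#$ is on top,
blocking if it meets a positive price. It then enters $f$, where it empties the
stack.
\end{enumerate}
Some rules of $\autB$ are declared \emph{recording}. For $\SASC$ these are the
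rules that simulate $\aut$ in phase~2. For $\IASC$ they are the same rules, but
only until $\autB$ non-deterministically flips a bit that stops the recording for
good. The \emph{record} of a computation is its cost word restricted to the
recording steps.

A computation from $(s,\bot)$ to $(f,\epsilon)$ consists of a path to an anchor,
a loop at that anchor and the clean-up, and every anchor and loop can occur. So
the records of these computations are exactly the words of $W$. The finite
control of $\autB$ holds a state of $\aut$, the pair $(p,\gamma)$ and a constant
number of bits, so $\autB$ has polynomial size.

Let $P$ consist of $\bot$ and all prefixes of the words pushed by $\autB$. A
\emph{type} is a triple $(p,u,q)$, where $p,q$ are states of $\autB$ and
$u\in P$. Let $N$ be the number of types, and let $C=\max_{u\in P}\cost(u)$. The
grammar $G_\infty$ has a non-terminal $\nt{p,u,q}_h$ for each type and each
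\emph{level} $h\in\N$. The level stands for the cost of the stack below $u$. The
start symbol is $\nt{s,\bot,f}_0$, and the productions are
\[
  \nt{p,\epsilon,p}_h\to\epsilon,
  \qquad
  \nt{p,u\gamma,q}_h\to x\;\nt{p',w,r}_{h+\cost(u)}\;\nt{r,u,q}_h .
\]
In the second one, $(p,\gamma)\to(p',w)$ is any rule of $\autB$ and $r$ is any
state. The word $x$ is the single letter $h+\cost(u\gamma)$ if the rule is
recording, and is empty otherwise.

\begin{lemma}\label{l:triple}
The non-terminal $\nt{p,u,q}_h$ derives exactly the records of the computations
from $(p,u)$ to $(q,\epsilon)$, with $h$ added to each letter. In particular,
$\lang(G_\infty)=W$.
\end{lemma}

\begin{proof}
No step is possible on the empty stack, which accounts for the first production.
A computation from $(p,u\gamma)$ to $(q,\epsilon)$ begins with a step to some
$(p',uw)$. Split the rest at the first configuration whose stack has length
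$|u|$; it is $(r,u)$ for some $r$. The first part is a computation from $(p',w)$
to $(r,\epsilon)$ executed on top of $u$, which adds $\cost(u)$ to its costs. The
second part leads from $(r,u)$ to $(q,\epsilon)$. Conversely, such a step and two
such computations can always be joined. This is the second production, and the
lemma follows by induction on the length of the computation or derivation.
\end{proof}

\subsection{Bounding the levels}

\begin{lemma}\label{l:cut}
Let $\Lambda\in\N$. For every $x\in W$ there is $x'\in W$ that has a derivation
tree with all levels at most $\Lambda+NC$, and that satisfies
$\wt_\mu(x')\le\wt_\mu(x)$ for all $\mu\le\Lambda$.
\end{lemma}

\begin{proof}
Take a derivation tree of $x$. Levels never decrease along a branch, and all
letters below a node of level $h$ are at least $h$. Suppose that a node of level
$h\ge\Lambda$ has a proper descendant of the same type, at level $h'\ge h$.
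Replace the subtree of the former by the subtree of the latter, with all its
levels and letters lowered by $h'-h$. The result is a smaller derivation tree.
The deleted letters were at least $h\ge\mu$, and no other letter has grown, so
$\wt_\mu$ has not increased.

Repeat this as long as possible. At the end, each branch has at most $N$ nodes of
level at least $\Lambda$. The level starts at $0$ and grows by at most $C$ along
an edge, so it never exceeds $\Lambda+NC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:grammar}]
Let $G$ be $G_\infty$ restricted to the levels $0,\ldots,\Lambda+NC$. It can be
written down in polynomial time, because $\cost$ and $\Lambda$ are in unary. We
have $\lang(G)\subseteq W$, and by Lemma~\ref{l:cut} the infima of $\wt_\mu$ over
$\lang(G)$ and over $W$ agree for all $\mu\le\Lambda$.
\end{proof}

\section{The Boundedness Test}\label{s:test}

Let $G$ be a grammar from Theorem~\ref{t:grammar}. If $\lang(G)$ is empty, then
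so is $W$ by Lemma~\ref{l:cut}. In that case $\theta=\infty$ and the answer to
all our problems is negative. Otherwise, remove the non-terminals that occur in
no derivation of a word from the start symbol, and let $m$ be the number of those
that remain.

The \emph{height} of a derivation tree is the largest number of non-terminals on
a branch. Given $\mu$, let $d_k(X)$ be the least weight $\wt_\mu$ of a word
derived from $X$ by a tree of height at most $k$, or $\infty$ if there is none.
Then $d_0(X)=\infty$, and $d_{k+1}(X)$ is the minimum, over the productions of
$X$, of
\[
  0\quad\text{for }X\to\epsilon,
  \qquad\qquad
  \wt_\mu(x)+d_k(Y)+d_k(Z)\quad\text{for }X\to xYZ .
\]
A tree of height at most $k$ yields fewer than $2^k$ letters. So for a rational
$\mu$ written in binary, the finite entries of $d_0,\ldots,d_{m+1}$ have
polynomially many bits, and the recurrence computes them in polynomial time.

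\begin{lemma}\label{l:test}
The weight $\wt_\mu$ is bounded from below on $\lang(G)$ if and only if
$d_{m+1}=d_m$.
\end{lemma}

\begin{proof}
If $d_{m+1}=d_m$, then the recurrence gives $d_k=d_m$ for all $k\ge m$. The value
of $d_m$ at the start symbol is then a lower bound.

Conversely, let $\wt_\mu$ be bounded from below. Every derivation
$X\Rightarrow^+xXx'$ with terminal words $x,x'$ has $\wt_\mu(xx')\ge0$, since it
can be repeated any number of times within a derivation from the start symbol.
Hence cutting out a repetition of a non-terminal on a branch never increases the
weight. Such cuts bring any tree to height at most $m$, so $d_{m+1}=d_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:theta}, we have to decide whether $\theta\bowtie\lambda$. We may
assume that $\lambda\ge0$. Construct $G$ for $\Lambda=\lceil\lambda\rceil+1$. Let
$b\ge1$ be the denominator of $\lambda$, and put $\eta=1/(2^{m+1}b)$. We claim
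that
\begin{equation}\label{e:answer}
  \theta<\lambda\iff\lambda-\eta\text{ is unsafe},
  \qquad\quad
  \theta\le\lambda\iff\lambda+\eta\text{ is unsafe}.
\end{equation}
This proves the theorem: both numbers are at most $\Lambda$, so by
Theorem~\ref{t:grammar} and Lemma~\ref{l:test} their safety can be tested in
polynomial time.

Whether $d_{m+1}=d_m$ depends only on the signs of the differences
$\wt_\mu(x)-\wt_\mu(x')$ for words $x,x'$ shorter than $2^{m+1}$. Such a
difference is an affine function of $\mu$. It is either constant, or it vanishes
at a single fraction with denominator less than $2^{m+1}$. That fraction equals
$\lambda$ or is more than $\eta$ away from it. Hence on each of the intervals
$[\lambda-\eta,\lambda)$ and $(\lambda,\lambda+\eta]$, either all numbers are
safe or all are unsafe. As the numbers below $\theta$ are safe and those above
$\theta$ are unsafe, \eqref{e:answer} follows.
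\end{proof}

\section{Binary Thresholds and Transition Weights}\label{s:extras}

\Paragraph{Thresholds in binary}
Theorem~\ref{t:main} remains true when only $\cost$ is in unary. Let
$D=(N+1)C$, with $N$ and $C$ taken from the construction for $\SASC$. If there is
no loop at any anchor, then $\theta=\infty$. Otherwise, Lemma~\ref{l:cut} with
$\Lambda=0$ gives a loop word with all letters at most $D$. Repeating it forever
shows, by $(*)$ and Theorem~\ref{t:theta}, that $\theta\le D$ for both choices of
$\val$. So a threshold above $D+1$ can be replaced by $D+1$. Then $\Lambda$ is
polynomially bounded, and the denominator $b$ affects only the number of bits of
$\lambda\pm\eta$.

\Paragraph{Mean payoff with a B\"uchi condition}
It is also shown in~\cite{MO17} that the same four questions can be decided in
polynomial time when one averages integer weights of rules, written in binary,
instead of stack costs. Our proof covers this as well. Shift the weights and the
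threshold by a constant to make the weights non-negative. Give every stack symbol
price $0$, and let each step contribute the weight of its rule to cost words and
records. All anchors now have $h=0$, so there are finitely many of them, and
Lemma~\ref{l:loops} and Theorem~\ref{t:theta} hold by the same arguments. In the
grammar, a recording rule emits its weight, and only level $0$ is ever reached.
We thus get a grammar of polynomial size for $W$ itself, without
Lemma~\ref{l:cut}. Section~\ref{s:test} applies to it with letters and threshold
in binary.

\end{document}
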